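\documentclass[12pt]{article}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\AME}{\mathrm{AME}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Uniform States in Arbitrary Local Dimensions and Their Applications to AME States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give two constructions of multipartite pure states with maximally mixed marginals, in local dimensions that need not be prime powers. The first puts suitable weights on the words of a random code, and the second on the elements of a graph state basis. As a consequence, we obtain explicit thresholds for \emph{absolutely maximally entangled} (AME) states of any odd number $n$ of parties. An $\AME(n,d)$ state exists for every $d\geq(2\sqrt{e}+o(1))^{n}$. For every $d\geq 2\cdot10^{5}\,n4^{n}$, there is one whose amplitudes are nonnegative and whose support is within a factor $2^{n}$ of the smallest possible. We also obtain AME states in mixed dimensions whenever no bipartition is nearly balanced. For even $n$ and equal dimensions, our results fall short of AME by one party.
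\end{abstract}

\section{Introduction}

Let $\ket{\psi}$ be a pure state of $n$ parties, each of dimension $d$. It is called $k$-uniform if its reduced state on any $k$ parties is maximally mixed. Necessarily $k\leq\lfloor n/2\rfloor$, and a state with $k=\lfloor n/2\rfloor$ is called an $\AME(n,d)$ state. These states are pure quantum codes of the largest possible distance \cite{S04}. They are used in quantum secret sharing \cite{HCLRL12} and, under the name of perfect tensors, in holographic codes \cite{PYHP15}. The basic problem is to decide for which pairs $(n,d)$ they exist.

When $d$ is a prime power, finite fields are available. Reed--Solomon codes give AME states for $n\leq d+1$ (see \cite{GALRZ15}), and Hontarenko and \.{Z}yczkowski \cite{HZ26} recently reached $n\leq 2d$ for odd $d$. Tensor products then cover each $d$ all of whose prime power factors are large. They say nothing when one factor is small, however large $d$ may be. For instance, they fail for every $d\equiv2\pmod 4$ once $n\geq7$.

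Such dimensions have mostly been treated one value of $n$ at a time. Rather \emph{et al.} \cite{R22} found an $\AME(4,6)$ state. Shi \emph{et al.} \cite{SZZL26} proved that $\AME(7,d)$ states exist exactly when $d\geq3$, and Pandya \cite{P26a} completed the same classification for nine parties. In \cite{P26b}, he covered all $d>10$ except $d=12$ for eleven parties, and all $d>421$ for thirteen parties. For general $n$, existence in all sufficiently large dimensions follows from orthogonal arrays of index one, which are supplied by Keevash's theorem on designs \cite{K18} (see \cite{B95} for earlier recursive constructions). As noted in \cite{P26b}, this argument gives no numerical threshold. We do not know of an earlier threshold that is singly exponential in $n$.

In this paper, we prove such a threshold for every odd $n$. We first show that a random code with the required distance can be weighted so that its marginals become exactly uniform. This gives AME states with nonnegative amplitudes for all $d\geq2\cdot10^{5}\,n4^{n}$, and it uses no arithmetic property of $d$. We then give a second construction, which lowers the base from $4$ to $2\sqrt e\approx3.297$ at the price of complex amplitudes. We do not settle the corresponding problem for even $n$, and we do not decide whether a polynomial threshold holds. For $n\leq13$, the results quoted above are much stronger than ours.

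Several ideas that we use are due to others. Goyeneche and \.{Z}yczkowski \cite{GZ14} obtained uniform states from orthogonal arrays of large minimum distance. Knill, Laflamme and Viola \cite{KLV00} removed the off-diagonal error correction conditions by a classical packing and met the diagonal ones by convexity; see also \cite{MO24}. Their argument makes the marginals of several states equal to each other, whereas we must make them equal to a prescribed matrix. For this we adapt a sampling estimate of Talagrand \cite{T90}. Random graph states were used for uniform states in \cite{FJXY17}, uniform mixed states were studied in \cite{KBK19}, and a small factor of $d$ is coupled to a large one in \cite{SZZL26,P26a,P26b}.

Section 2 fixes notation and collects the tools that we need. Section 3 contains the two constructions, and Section 4 derives the thresholds for AME states. Section 5 states what remains open.

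\section{Preliminaries}

In this section, we recall how weighted codes give uniform states, and we state the known results used later.

Let $d_{1},\ldots,d_{n}\geq2$ be integers, $[n]=\{1,\ldots,n\}$ and $\Omega=\Z_{d_{1}}\times\cdots\times\Z_{d_{n}}$. For $A\subseteq[n]$, put $d_{A}=\prod_{i\in A}d_{i}$, and let $x_{A}$ be the restriction of a word $x\in\Omega$ to $A$. The mean of a function $g$ on $\Omega$ is denoted by
\[\mu(g)=\frac{1}{|\Omega|}\sum_{x\in\Omega}g(x),\]
and $\E$ is reserved for expectation over our random choices. We write $u^{-}=\max\{-u,0\}$.

Let $\mathcal{A}$ be a family of subsets of $[n]$. A state in $\mathbb{C}^{d_{1}}\otimes\cdots\otimes\mathbb{C}^{d_{n}}$ is called \emph{$\mathcal{A}$-uniform} if its reduced state $\rho_{A}$ equals $I/d_{A}$ for each $A\in\mathcal{A}$. Two words $x,y$ are said to \emph{clash} if they agree outside some $A\in\mathcal{A}$. In particular, every word clashes with itself. The following lemma is a weighted form of the criterion in \cite{GZ14}.

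\begin{lemma}\label{lem:code}
Let $p$ be a probability distribution on $\Omega$. Suppose that no two distinct words of its support clash, and that $x_{A}$ is uniformly distributed under $p$ for each $A\in\mathcal{A}$. Then $\sum_{x}\sqrt{p(x)}\,\ket{x}$ is $\mathcal{A}$-uniform.
\end{lemma}

\begin{proof}
An off-diagonal entry of $\rho_{A}$ is a sum over pairs of distinct words of the support that agree outside $A$, so it is zero. The diagonal of $\rho_{A}$ is the distribution of $x_{A}$.
\end{proof}

The weights will come from convexity.

\begin{lemma}\label{lem:convex}
Let $X$ be a finite set, let $\mathcal{V}$ be a space of real functions on $X$ containing the constants, and let $\emptyset\neq\mathcal{C}\subseteq X$. Suppose that no function in $\mathcal{V}$ with mean zero on $X$ is strictly positive on $\mathcal{C}$. Then there is a probability distribution $p$, supported on at most $\dim\mathcal{V}$ points of $\mathcal{C}$, such that $\sum_{x}p(x)g(x)$ equals the mean of $g$ on $X$ for all $g\in\mathcal{V}$.
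\end{lemma}

\begin{proof}
Let $\mathcal{V}_{0}\subseteq\mathcal{V}$ consist of the functions of mean zero. Evaluation at a point of $\mathcal{C}$ is a vector in the dual space $\mathcal{V}_{0}^{*}$. If the convex hull of these vectors missed the origin, a separating functional would be an element of $\mathcal{V}_{0}$ that is strictly positive on $\mathcal{C}$. Hence the hull contains the origin. By Carath\'eodory's theorem, $\dim\mathcal{V}_{0}+1=\dim\mathcal{V}$ points suffice.
\end{proof}

Note that the hypothesis always holds when $\mathcal{C}=X$. We also need two standard inequalities.

\begin{lemma}[{\cite[Chapter 11]{BLM13}, \cite[Chapters 4 and 6]{LT91}}]\label{lem:sym}
Let $\varepsilon_{1},\ldots,\varepsilon_{M}$ be independent uniform signs.
\begin{description}
\item[(i)] If $\mathcal{F}$ is a bounded set of real functions on $\Omega$ and $x_{1},\ldots,x_{M}$ are independent uniform words, independent of the signs, then
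\[\E\sup_{f\in\mathcal{F}}\sum_{i=1}^{M}\big(f(x_{i})-\mu(f)\big)\leq2\,\E\sup_{f\in\mathcal{F}}\sum_{i=1}^{M}\varepsilon_{i}f(x_{i}).\]
\item[(ii)] If $U\subseteq\mathbb{R}^{M}$ is bounded and $\phi_{1},\ldots,\phi_{M}$ are $1$-Lipschitz functions vanishing at $0$, then
\[\E\sup_{u\in U}\sum_{i=1}^{M}\varepsilon_{i}\phi_{i}(u_{i})\leq\E\sup_{u\in U}\sum_{i=1}^{M}\varepsilon_{i}u_{i}.\]
\end{description}
\end{lemma}

Finally, call an integer $t\geq2$ \emph{$k$-admissible} if each prime power in its factorization is either odd and greater than $k$, or even and greater than $2k$.

\begin{lemma}\label{lem:adm}
If $t$ is $k$-admissible, then an $\AME(2k+2,t)$ state exists.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{HZ26}, an $\AME(N,q)$ state exists for every odd prime power $q$ and $2\leq N\leq2q$. For a prime power $q>2k$, there is a $[2k+2,k+1,k+2]_{q}$ Reed--Solomon code (possibly extended), and Lemma \ref{lem:code} applies to the uniform distribution on it. A party-wise tensor product of AME states is AME.
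\end{proof}

\section{Constructions}

In this section, we construct uniform states in two ways. In each case we first choose a family of orthogonal states for which the cross terms in the marginals vanish, and then find the weights by Lemma \ref{lem:convex}.

\subsection{Uniform States from Weighted Random Codes}

Fix a family $\mathcal{A}$ that contains a nonempty set, and put
\[W=\sum_{A\in\mathcal{A}}d_{A},\qquad L=\ln(2|\Omega|),\qquad N=\lceil3600\,WL\rceil.\]
Let $\mathcal{V}$ be the real span of the functions on $\Omega$ that depend only on $x_{A}$ for some $A\in\mathcal{A}$. It contains the constants, it is invariant under translations, and $\dim\mathcal{V}\leq W$. Let
\[\mathcal{B}=\{g\in\mathcal{V}:\mu(|g|)\leq1\}.\]
The next lemma says that about $WL$ random words estimate all the relevant means at once. Its proof follows the method of \cite{T90}.

\begin{lemma}\label{lem:sample}
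Let $\phi:\Omega\times\mathbb{R}\to\mathbb{R}$ be $1$-Lipschitz in its second argument, with $\phi(x,0)=0$, and put $f_{g}(x)=\phi(x,g(x))$. If $M\leq N$ and $x_{1},\ldots,x_{M}$ are independent uniform words, then
\[\E\sup_{g\in\mathcal{B}}\sum_{i=1}^{M}\big(f_{g}(x_{i})-\mu(f_{g})\big)\leq\frac{N}{20}.\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sym} (i), and then Lemma \ref{lem:sym} (ii) with the words held fixed. It remains to prove that
\begin{equation}\label{eq:rad}
\E\sup_{g\in\mathcal{B}}\sum_{i=1}^{M}\varepsilon_{i}g(x_{i})\leq\frac{N}{40}.
\end{equation}
Let $e_{1},\ldots,e_{D}$ be a basis of $\mathcal{V}$ that is orthonormal for the inner product $\mu(fg)$, and let $K(x,y)=\sum_{j}e_{j}(x)e_{j}(y)$. This kernel does not depend on the basis. Since $\mathcal{V}$ is translation invariant, $K(x,x)$ is constant, and so it equals its mean $D$. Therefore
\[|K(x,y)|\leq D\leq W,\qquad\mu\big(K(\cdot,y)^{2}\big)=K(y,y)\leq W.\]
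Put $S(y)=\sum_{i}\varepsilon_{i}K(x_{i},y)$. For $g\in\mathcal{V}$ we have $g(x)=\mu(K(x,\cdot)g)$. Hence, for $g\in\mathcal{B}$,
\[\sum_{i}\varepsilon_{i}g(x_{i})=\mu(Sg)\leq\max_{y}|S(y)|.\]
Let $\lambda=1/(40W)$. As $\cosh u\leq1+0.55u^{2}$ for $|u|\leq1$, each $y$ satisfies
\[\E e^{\pm\lambda S(y)}=\mu\big(\cosh\lambda K(\cdot,y)\big)^{M}\leq e^{0.55\lambda^{2}WM}.\]
Summing over $y$ and the two signs, and using Jensen's inequality, we get
\[\E\max_{y}|S(y)|\leq\frac{L}{\lambda}+0.55\lambda WM\leq\frac{N}{90}+\frac{0.55N}{40}<\frac{N}{40}.\]
This proves \eqref{eq:rad}.
\end{proof}

A random sample of $N$ words contains clashing pairs, which have to be removed. The main point below is that their removal has little effect on every function of $\mathcal{B}$ simultaneously.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:cond}
|\Omega|\geq16000\,W^{2}\ln(2|\Omega|).
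\end{equation}
Then there is an $\mathcal{A}$-uniform state whose amplitudes in the computational basis are nonnegative, and at most $W$ of them are nonzero.
\end{theorem}

\begin{proof}
Let $T\subseteq\Omega$ be the set of words whose support lies in some member of $\mathcal{A}$. The words that clash with $x$ form the set $x+T$. Put $\beta=|T|/|\Omega|$. Since $|T|\leq W$ and $N\leq3601\,WL$, condition \eqref{eq:cond} gives
\begin{equation}\label{eq:beta}
\beta N\leq\frac{3601}{16000}<0.226.
\end{equation}
Choose independent uniform words $x_{1},\ldots,x_{N}$. Call an index $i$ \emph{bad} if $x_{i}$ clashes with $x_{j}$ for some $j\neq i$, and \emph{good} otherwise. Define
\[Y_{1}=\sup_{g\in\mathcal{B}}\sum_{i=1}^{N}\big(\mu(g^{-})-g^{-}(x_{i})\big),\qquad Y_{2}=\sup_{g\in\mathcal{B}}\sum_{i\ \mathrm{bad}}|g(x_{i})|.\]
Lemma \ref{lem:sample} with $\phi(x,u)=-u^{-}$ gives $\E Y_{1}\leq N/20$.

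To bound $Y_{2}$, split $[N]$ into two parts $I$ and $J$ by independent fair coins, and let $F=\bigcup_{j\in J}(x_{j}+T)$. For a fixed sample and a bad index $i$, the event that $i\in I$ and $x_{i}\in F$ has probability at least $1/4$. Hence
\begin{equation}\label{eq:dec}
\E Y_{2}\leq4\,\E Z,\qquad\text{where}\quad Z=\sup_{g\in\mathcal{B}}\sum_{i\in I}\mathbf{1}_{F}(x_{i})\,|g(x_{i})|.
\end{equation}
We now fix the partition and estimate the expectation of $Z$ over the words. Condition on $(x_{j})_{j\in J}$. Then $F$ is fixed, and the words $x_{i}$ with $i\in I$ are still independent and uniform. By Lemma \ref{lem:sample} with $\phi(x,u)=\mathbf{1}_{F}(x)|u|$, the conditional expectation of $Z$ is at most
\begin{equation}\label{eq:condexp}
|I|\sup_{g\in\mathcal{B}}\mu(\mathbf{1}_{F}|g|)+\frac{N}{20}.
\end{equation}
Let $z_{j}$, $j\in J$, be independent uniform elements of $T$, independent of the sample, and let $\E_{z}$ denote the expectation over them. For each $g\in\mathcal{B}$,
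\[\mu(\mathbf{1}_{F}|g|)\leq\beta\,\E_{z}\sum_{j\in J}|g(x_{j}+z_{j})|\leq\beta\,\E_{z}\sup_{h\in\mathcal{B}}\sum_{j\in J}|h(x_{j}+z_{j})|.\]
When $(x_{j})_{j\in J}$ is also random, the words $x_{j}+z_{j}$ are independent and uniform on $\Omega$. So Lemma \ref{lem:sample} with $\phi(x,u)=|u|$ yields
\[\E\sup_{g\in\mathcal{B}}\mu(\mathbf{1}_{F}|g|)\leq\beta\Big(|J|+\frac{N}{20}\Big).\]
Since $|I|+|J|=N$, we have $|I|\,(|J|+N/20)\leq(21N/40)^{2}$. Substituting in \eqref{eq:condexp} and \eqref{eq:dec}, we obtain
\[\E Y_{2}\leq\Big(\frac{21}{20}\Big)^{2}\beta N^{2}+\frac{N}{5}.\]
By \eqref{eq:beta}, the first term is less than $N/4$. Thus $\E(Y_{1}+Y_{2})<N/2$, and we may fix a sample with $Y_{1}+Y_{2}<N/2$.

Let $\mathcal{C}=\{x_{i}:i\text{ is good}\}$. No two distinct words of $\mathcal{C}$ clash. Let $g\in\mathcal{V}$ be nonzero with $\mu(g)=0$; such functions exist because $\mathcal{A}$ contains a nonempty set. Scale $g$ so that $\mu(|g|)=1$. Then $\mu(g^{-})=1/2$, and
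\[\sum_{i\ \mathrm{good}}g^{-}(x_{i})\geq\frac{N}{2}-Y_{1}-Y_{2}>0.\]
Hence $\mathcal{C}$ is nonempty, and $g$ is negative at some word of $\mathcal{C}$. Lemma \ref{lem:convex} gives a distribution $p$ on at most $W$ words of $\mathcal{C}$ with $\sum_{x}p(x)g(x)=\mu(g)$ for all $g\in\mathcal{V}$. Taking for $g$ the indicator of a value of $x_{A}$, we see that $x_{A}$ is uniform under $p$ for each $A\in\mathcal{A}$. The theorem follows from Lemma \ref{lem:code}.
\end{proof}

\subsection{Uniform States from Weighted Graph States}

In this subsection $n=2k+1$ with $k\geq1$, and the local dimension is a product $st$. We build a $k$-uniform mixed state of small rank in dimension $s$, and purify it inside the factor of dimension $t$.

Let $\omega$ be a primitive $s$-th root of unity, and let $\Gamma$ be a symmetric $n\times n$ matrix over $\Z_{s}$ with zero diagonal. Put $Q(x)=\sum_{i<j}\Gamma_{ij}x_{i}x_{j}$. The vectors
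\[\ket{\Gamma,u}=s^{-n/2}\sum_{x\in\Z_{s}^{n}}\omega^{Q(x)+u\cdot x}\ket{x},\qquad u\in\Z_{s}^{n},\]
form an orthonormal basis. Define
\[\mathcal{G}(\Gamma)=\{a\in\Z_{s}^{n}\setminus\{0\}:|\supp(a)\cup\supp(\Gamma a)|\leq k\}.\]

\begin{lemma}\label{lem:mixed}
There is a probability distribution $p$ on at most $|\mathcal{G}(\Gamma)|+1$ points of $\Z_{s}^{n}$ such that $\rho=\sum_{u}p(u)\ket{\Gamma,u}\bra{\Gamma,u}$ has a maximally mixed marginal on every set of $k$ parties.
\end{lemma}

\begin{proof}
The set $\mathcal{G}(\Gamma)$ is closed under negation. Hence the constants, together with the real and imaginary parts of the characters $u\mapsto\omega^{u\cdot a}$ for $a\in\mathcal{G}(\Gamma)$, span a real space of dimension $|\mathcal{G}(\Gamma)|+1$. Lemma \ref{lem:convex} with $\mathcal{C}=X=\Z_{s}^{n}$ gives a distribution $p$ with support of the stated size such that
\[\widehat{p}(a):=\sum_{u}p(u)\omega^{u\cdot a}=0\quad\text{for all }a\in\mathcal{G}(\Gamma).\]
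Let $|A|=k$ and $B=[n]\setminus A$. Regard $y,y'\in\Z_{s}^{A}$ as words that vanish on $B$, and put $a=y-y'$. Then
\[\bra{y}\rho_{A}\ket{y'}=s^{-n}\,\omega^{Q(y)-Q(y')}\,\widehat{p}(a)\sum_{z\in\Z_{s}^{B}}\omega^{z\cdot(\Gamma a)_{B}}.\]
For $a=0$ this equals $s^{-k}$. Suppose that $a\neq0$. If $(\Gamma a)_{B}\neq0$, the last sum vanishes. Otherwise $a\in\mathcal{G}(\Gamma)$, and $\widehat{p}(a)=0$.
\end{proof}

Let $\sigma(s)$ denote the sum of the positive divisors of $s$.

\begin{lemma}\label{lem:count}
The matrix $\Gamma$ can be chosen so that $|\mathcal{G}(\Gamma)|+1\leq\binom{n}{k}\sigma(s)/s$. If $s=2$, it can be chosen so that $|\mathcal{G}(\Gamma)|+1\leq3^{k}$.
\end{lemma}

\begin{proof}
Choose the entries of $\Gamma$ above the diagonal independently and uniformly. Fix a $k$-set $A$ with complement $B$, and a word $a$ supported in $A$ of additive order $r$. The $k+1$ entries of $(\Gamma a)_{B}$ are independent, and each is uniform on the subgroup of order $r$. So $(\Gamma a)_{B}=0$ with probability $r^{-(k+1)}$. At most $r^{k}$ words supported in $A$ have order $r$. Therefore
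\[\E|\mathcal{G}(\Gamma)|\leq\binom{n}{k}\sum_{r\mid s,\ r>1}\frac{1}{r}=\binom{n}{k}\Big(\frac{\sigma(s)}{s}-1\Big),\]
which gives the first assertion.

Now let $s=2$ and $a\neq0$, and choose $i$ with $a_{i}=1$. For $j\neq i$, the $j$-th entry of $\Gamma a$ is $\Gamma_{ji}$ plus terms outside row and column $i$. These $n-1$ entries are thus independent and uniform, and $\Gamma a$ takes any given value with probability at most $2^{1-n}$. The number of pairs $(a,b)$ with $a\neq0$ and $|\supp(a)\cup\supp(b)|\leq k$ is less than
\[\sum_{j=0}^{k}\binom{n}{j}3^{j}\leq3^{k}2^{n-1}.\]
Hence $\E|\mathcal{G}(\Gamma)|<3^{k}$, and the second assertion follows.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $n=2k+1$, and suppose that an $\AME(n+1,t)$ state exists.
\begin{description}
\item[(i)] If $s\geq1$ and $t\geq\binom{n}{k}\sigma(s)/s$, then an $\AME(n,st)$ state exists.
\item[(ii)] If $t\geq3^{k}$, then an $\AME(n,2t)$ state exists.
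\end{description}
\end{theorem}

\begin{proof}
In both cases, with $s=2$ in (ii), Lemmas \ref{lem:mixed} and \ref{lem:count} give a mixture
\[\rho=\sum_{j=1}^{R}p_{j}\ket{\Gamma,u_{j}}\bra{\Gamma,u_{j}},\qquad R\leq t,\]
whose marginals on $k$ parties are maximally mixed. Write the $\AME(n+1,t)$ state as $t^{-1/2}\sum_{j=1}^{t}\ket{j}\otimes\ket{\Phi_{j}}$, where $\ket{j}$ belongs to the extra party. Let $A\subseteq[n]$ be a $k$-set with complement $B$. The marginal on $A$ together with the extra party is maximally mixed, which means that
\[\tr_{B}\ket{\Phi_{j}}\bra{\Phi_{l}}=\delta_{jl}\,I/t^{k}.\]
Put
\[\ket{\psi}=\sum_{j=1}^{R}\sqrt{p_{j}}\,\ket{\Gamma,u_{j}}\otimes\ket{\Phi_{j}},\]
where party $i$ holds the $i$-th system of both factors. In $\tr_{B}\ket{\psi}\bra{\psi}$, all terms with $j\neq l$ vanish. The remaining terms add up to $\rho_{A}\otimes I/t^{k}=I/(st)^{k}$.
\end{proof}

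\section{Applications to AME States}

In this section, we turn the results of Section 3 into explicit thresholds. We use the standard estimate $\binom{n}{j}^{2}\leq4^{n}/n$. From Theorem \ref{thm:main} we obtain the following.

\begin{theorem}\label{thm:odd1}
Let $n=2k+1\geq3$ and $d\geq2\cdot10^{5}\,n4^{n}$. Then there is an $\AME(n,d)$ state with nonnegative amplitudes, supported on at most $\binom{n}{k}d^{k}$ computational basis states.
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ consist of all $k$-sets, so that $W=\binom{n}{k}d^{k}$. Condition \eqref{eq:cond} becomes
\[d\geq16000\binom{n}{k}^{2}\ln(2d^{n}).\]
Since $\ln(2d^{n})\leq\frac{4}{3}n\ln d$, it is enough that $d/\ln d\geq22000\cdot4^{n}$. The left side increases with $d$. At $d=2\cdot10^{5}\,n4^{n}$ we have $\ln d\leq6n$, so the inequality holds.
\end{proof}

\begin{remark}
A marginal on $k$ parties has rank $d^{k}$, so every $\AME(2k+1,d)$ state has at least $d^{k}$ nonzero amplitudes. The support in Theorem \ref{thm:odd1} exceeds this minimum by a factor less than $2^{n}$, which does not depend on $d$.
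\end{remark}

Theorem \ref{thm:graph} gives a smaller threshold. Let $\Lambda_{k}=\mathrm{lcm}(1,2,\ldots,k)$.

\begin{theorem}\label{thm:odd2}
Let $n=2k+1\geq3$.
\begin{description}
\item[(i)] An $\AME(n,d)$ state exists for every integer
\[d\geq\binom{n}{k}\sigma(2\Lambda_{k})=(2\sqrt{e}+o(1))^{n}.\]
\item[(ii)] An $\AME(n,2t)$ state exists for every $k$-admissible $t\geq3^{k}$.
\end{description}
\end{theorem}

\begin{proof}
\textbf{(i)} Consider the factorization of $d$ into powers of distinct primes. Let $s$ be the product of those factors that are odd and at most $k$, or even and at most $2k$, and put $t=d/s$. Then $s$ divides $2\Lambda_{k}$, and so
\[t\geq\binom{n}{k}\frac{\sigma(2\Lambda_{k})}{s}\geq\binom{n}{k}\frac{\sigma(s)}{s}.\]
In particular $t\geq2$, and $t$ is $k$-admissible. Lemma \ref{lem:adm} and Theorem \ref{thm:graph} (i) now apply. For the asymptotic form, note that $m\leq\sigma(m)\leq m(1+\ln m)$, and that $\Lambda_{k}=e^{k+o(k)}$ by the prime number theorem.

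\textbf{(ii)} Combine Lemma \ref{lem:adm} with Theorem \ref{thm:graph} (ii).
\end{proof}

Table \ref{tab} lists the bounds of Theorem \ref{thm:odd2} for the first odd values of $n$ beyond those treated in \cite{SZZL26,P26a,P26b}.

\begin{table}[htbp]
\centering
\caption{Thresholds for $\AME(n,d)$ states from Theorem \ref{thm:odd2}}\label{tab}
\begin{tabular}{c|r|r}
\hline
$n$ & every $d\geq$ & every $d=2t$, $t$ $k$-admissible, with $d\geq$\\
\hline
15 & $18\,532\,800$ & $4\,374$\\
17 & $144\,693\,120$ & $13\,122$\\
19 & $1\,786\,960\,032$ & $39\,366$\\
21 & $6\,822\,938\,304$ & $118\,098$\\
23 & $313\,855\,161\,984$ & $354\,294$\\
\hline
\end{tabular}
\end{table}

Theorem \ref{thm:main} also applies to parties of different dimensions. In this setting, a state is called AME if $\rho_{A}$ is maximally mixed whenever $d_{A}\leq d_{[n]\setminus A}$; see \cite{GB26} for bounds on such states. The parity of $n$ plays no role in the next result.

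\begin{theorem}\label{thm:mixed}
Let $n\geq2$, and suppose that in every bipartition of $[n]$ the dimension of one side exceeds that of the other by a factor of at least
\[\Delta=4000\cdot4^{n}\ln(2d_{1}\cdots d_{n}).\]
Then $\mathbb{C}^{d_{1}}\otimes\cdots\otimes\mathbb{C}^{d_{n}}$ contains an AME state with nonnegative amplitudes.
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ consist of the smaller side of each bipartition. It has $2^{n-1}$ members, and each satisfies $d_{A}^{2}\leq|\Omega|/\Delta$. Hence $W^{2}\leq4^{n-1}|\Omega|/\Delta$, which gives \eqref{eq:cond}.
\end{proof}

For an even number of parties of equal dimension, we obtain only the following weaker statement.

\begin{theorem}\label{thm:even}
Let $n=2k\geq4$ and $d\geq300\sqrt{n}\,2^{n}$. Then there is a $(k-1)$-uniform state of $n$ parties of dimension $d$ with nonnegative amplitudes.
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ consist of all $(k-1)$-sets. Condition \eqref{eq:cond} becomes
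\[d^{2}\geq16000\binom{n}{k-1}^{2}\ln(2d^{n}),\]
which holds if $d^{2}/\ln d\geq20000\cdot4^{n}$. The left side increases with $d$, and at $d=300\sqrt{n}\,2^{n}$ we have $\ln d\leq3n$.
\end{proof}

\begin{remark}
The loss in Theorem \ref{thm:even} cannot be repaired by a better choice of weights. For an $\AME(2k,d)$ state, the matrix of amplitudes across a balanced bipartition is proportional to a unitary matrix, and a unitary matrix with nonnegative entries is a permutation matrix. So a nonnegative $\AME(2k,d)$ state is the uniform superposition of the words of an orthogonal array of index one, and no freedom is left in its weights.
\end{remark}

\section{Conclusion}

In this paper, we constructed uniform states in arbitrary local dimensions by weighting random codes and graph state bases. For every odd $n$, this gives $\AME(n,d)$ states for all $d\geq(2\sqrt{e}+o(1))^{n}$, and nonnegative ones of nearly minimal support for all $d\geq2\cdot10^{5}\,n4^{n}$. Both constructions need some imbalance between the two sides of each bipartition, so neither yields AME states of an even number of parties of equal dimension. It remains to decide whether a singly exponential threshold holds for even $n$, and whether the threshold for odd $n$ can be made polynomial, as it is for prime powers.

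\end{document}
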